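\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,booktabs}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\diag}{\operatorname{diag}}

\title{The distribution of quark masses and mixing\\ in Froggatt--Nielsen models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Froggatt--Nielsen models, like those based on partial compositeness or on an extra dimension, fix quark masses and mixing only up to unknown coefficients of order one. For Gaussian coefficients, and at leading order in the symmetry-breaking parameter, the joint distribution of the ten quark observables is derived exactly. Its generating function is a single series. The unitarity triangle is distributed as an explicit mixture of triangles with independent Gaussian vertices. Hence, for all the charges considered, the triangle is obtuse with probability greater than $3/4$, and the density of the CP phase decreases strictly from $0$ to $\pi$.
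\end{abstract}

\noindent\textbf{Keywords:} quark masses, mixing angles, unitarity triangle, flavor symmetry, anarchy, random matrices

\section*{Nomenclature}
\begin{tabular}{@{}ll}
CKM & Cabibbo Kobayashi Maskawa\\
FN & Froggatt Nielsen
\end{tabular}

\section*{Objectives}
\begin{itemize}
\item Reduce FN models with random coefficients to four classes with no free parameters.
\item Compute the generating function of all quark masses and CKM parameters in each class.
\item Determine the distribution of the unitarity triangle and derive bounds common to all classes.
\item Replace the estimate $|V_{ub}|\approx|V_{td}|\approx|V_{us}V_{cb}|$ by exact averages and widths.
\end{itemize}

\section{Introduction}
Three different approaches to the flavor puzzle lead to the same Yukawa couplings. With an abelian flavor symmetry~\cite{FN}, partial compositeness~\cite{Kaplan} or fermions localized in an extra dimension~\cite{GP}, each Yukawa matrix is a matrix of unknown coefficients multiplied on both sides by hierarchical diagonal matrices. In their review, Feruglio and Ramos-S\'anchez~\cite{FRS} state the charge-independent prediction of this structure as
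\begin{equation}\label{estimate}
|V_{ub}|\approx|V_{td}|\approx|V_{us}V_{cb}|\,,
\end{equation}
and stress that the unknown coefficients prevent precise predictions. If the coefficients are treated as random, Eq.~\eqref{estimate} stands for a probability distribution. What is this distribution, and what does it imply for CP violation?

For anarchic neutrinos the analogous question has an exact answer: the mixing matrix follows the Haar measure~\cite{HMW,HM}. For hierarchical quarks it has been studied numerically, through random scans~\cite{BKS,CCNT} and Bayesian analyses~\cite{ISW}. The most recent of these analyses writes the evidence for Gaussian coefficients as a 26-dimensional group integral, evaluated numerically~\cite{GM}. Some analytic ingredients are known. The leading-order observables are ratios of minors of the coefficient matrices~\cite{Casagrande,Gersdorff}. Geometric measures on the CKM parameters were compared in Ref.~\cite{GGPT}. For products of random matrices, Ref.~\cite{SS} obtains the limiting distribution of individual rotation parameters of one charge sector, with approximate formulas for the CKM matrix. To our knowledge, neither the joint distribution of the FN observables nor that of the unitarity triangle has been derived.

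Here we derive both, in the limit of strong hierarchy and for the Gaussian prior of Refs.~\cite{ISW,GM}. Section~\ref{sec:model} defines the model and identifies its four limiting distributions. Section~\ref{sec:joint} computes the generating function of the ten observables. Section~\ref{sec:triangle} treats the unitarity triangle and proves inequalities that hold in all four cases. Section~\ref{sec:values} gives exact averages and widths and compares them with the data.

\section{Hierarchical Yukawa couplings with random coefficients}\label{sec:model}
\subsection{The model}
We use the conventions of Ref.~\cite{FRS}, where right-handed fields stand to the left of the Yukawa matrices:
\begin{equation}\label{model}
Y_u=X_UY_UX_Q\,,\qquad Y_d=X_DY_DX_Q\,.
\end{equation}
Each $X$ has the form $\diag(\lambda^{F_1},\lambda^{F_2},\lambda^{F_3})$, with integer charges $F_1\ge F_2\ge F_3\ge0$. The entries of $Y_{U,D}$ are independent standard complex Gaussians, with density $e^{-|\zeta|^2}/\pi$. As the small mixing angles and the steep up-quark spectrum suggest, we assume $F_1>F_2>F_3$ for the doublets and for the up singlets. The down singlets may have equal charges. We call such an assignment \emph{admissible}.

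Let $\epsilon_1=(X_Q)_{11}/(X_Q)_{22}$ and $\epsilon_2=(X_Q)_{22}/(X_Q)_{33}$. We write the Yukawa eigenvalues as $(X_UX_Q)_{kk}\,\hat m^u_k$ and $(X_DX_Q)_{kk}\,\hat m^d_k$, and set
\begin{equation}
|V_{us}|=\epsilon_1\hat V_{us}\,,\qquad |V_{cb}|=\epsilon_2\hat V_{cb}\,,\qquad
|V_{ub}|=\epsilon_1\epsilon_2\hat V_{ub}\,,\qquad |V_{td}|=\epsilon_1\epsilon_2\hat V_{td}\,.
\end{equation}
The unitarity triangle has vertices $0$, $1$ and
\begin{equation}
z=\rho+i\eta=-\frac{V_{ud}V_{ub}^*}{V_{cd}V_{cb}^*}\,,
\end{equation}
with angles $\gamma$, $\beta$ and $\alpha$, respectively. Its sides are $1$, $R_b=|z|$ and $R_t=|1-z|$. We will see that $z$ and the hatted quantities converge almost surely as $\lambda\to0$. \emph{All probabilities and averages below refer to this limit.} The charges can shift the six masses, $|V_{us}|$ and $|V_{cb}|$ independently, so $z$ contains the two observables that cannot be adjusted by powers of $\lambda$.

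The same limit describes partial compositeness and extra dimensions, provided every ratio of consecutive entries of $X_{Q,U,D}$ tends to zero or, in $X_D$, equals one.

\paragraph{Gaussian identities}
The symbol $\Gamma_k$ denotes a random variable with density $x^{k-1}e^{-x}/\Gamma(k)$, and $\Gamma_0=0$. Distinct occurrences are independent. We use two standard facts, each obtained by a change of variables.
\begin{itemize}
\item[(G1)] Let $u=\zeta/\sqrt x$, with $\zeta\in\mathbb C^d$ standard Gaussian and $x=\Gamma_k$. Then $u$ has density $\frac{\Gamma(k+d)}{\pi^d\Gamma(k)}(1+|u|^2)^{-k-d}$, and $x(1+|u|^2)$ is a $\Gamma_{k+d}$ independent of $u$. In particular, $\av{\ln(1+|u|^2)}=\frac1k+\dots+\frac1{k+d-1}$.
\item[(G2)] If $(\zeta_1,\zeta_2)$ is a centered complex Gaussian vector with covariance $\Sigma$, the density of $\zeta_1/\zeta_2$ at $w$ is $\det\Sigma\big/\big(\pi\av{|\zeta_1-w\zeta_2|^2}^2\big)$.
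\end{itemize}

\subsection{Masses and mixing at leading order}
We first recall the leading-order diagonalization~\cite{Casagrande,Gersdorff} in a convenient form. In one charge sector write $Y=XGX_Q$ and
\begin{equation}
W=G^\dagger X^2G=N^\dagger\diag(d_1,d_2,d_3)N\,,\qquad
N=\begin{pmatrix}1&0&0\\ b&1&0\\ c&a&1\end{pmatrix}.
\end{equation}
The last row of $N$ and the first column of $N^{-1}$ are
\begin{equation}
p=(c,a,1)\,,\qquad \ell=(1,-b,ab-c)^T\,,\qquad p\,\ell=0\,.
\end{equation}
The quantities $a,b,c$ and $d_k$ are ratios of minors of $W$. By the Cauchy--Binet formula, each minor is dominated by the rows of $G$ with the smallest charges. Thus, for almost every $G$, the numbers $a,b,c$ and $d_k/X_{kk}^2$ converge with errors $O(\lambda^2)$. From now on $a,b,c$ denote the limits.

The matrices $W/W_{33}$ and $W^{-1}/(W^{-1})_{11}$ stay bounded. Therefore $X_Q^{-1}(Y^\dagger Y)X_Q=WX_Q^2$, divided by $d_3(X_Q)_{33}^2$, tends to the matrix whose only nonzero column is the third, equal to $p^\dagger$. Likewise $X_Q(Y^\dagger Y)^{-1}X_Q^{-1}=W^{-1}X_Q^{-2}$, multiplied by $d_1(X_Q)_{11}^2$, tends to the matrix whose only nonzero column is the first, equal to $\ell$. Both limits have a simple eigenvalue $1$, which gives the largest and smallest eigenvalues of $Y^\dagger Y$ and their eigenvectors. The determinant and the cross product give the remaining ones. We find $\hat m_k^2=\lim d_k/X_{kk}^2$ and the diagonalizing matrix
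\begin{equation}
V\simeq\begin{pmatrix}1&\epsilon_1\bar b&\epsilon_1\epsilon_2\bar c\\ -\epsilon_1b&1&\epsilon_2\bar a\\ \epsilon_1\epsilon_2(ab-c)&-\epsilon_2a&1\end{pmatrix},
\end{equation}
with a relative error $O(\lambda^2)$ in each entry. From $V_{\rm CKM}=V_u^\dagger V_d$ we get
\begin{gather}
\hat V_{us}=|b_u-b_d|\,,\qquad \hat V_{cb}=|a_u-a_d|\,,\qquad \hat V_{ub}=|p_d\ell_u|\,,\qquad \hat V_{td}=|p_u\ell_d|\,,\label{Vhat}\\
z=\frac{p_d\ell_u}{p_d\ell_u+p_u\ell_d}=\frac{w-b_u}{b_d-b_u}\,,\qquad w\equiv\frac{c_u-c_d}{a_u-a_d}\,.\label{zw}
\end{gather}
In the limit, $R_b=|V_{ub}/(V_{us}V_{cb})|$, $R_t=|V_{td}/(V_{us}V_{cb})|$, and the standard CKM phase is $\delta=\arg z$.

\subsection{Four classes of charge assignments}\label{sec:classes}
The limit depends on the singlet charges only through their degeneracies. Define
\begin{equation}
A=1+|a|^2+|c|^2\,,\quad B=1+|b|^2+|ab-c|^2\,,\quad A_0=1+|a|^2\,,\quad B_0=1+|b|^2\,.
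\end{equation}
The four possible distributions are listed in Table~\ref{tab:classes}. The up sector is always of class I, so we label a model by the class of its down sector. The assignment discussed in Ref.~\cite{FRS}, with $F(\bar d_R)=(1+r,r,r)$, is of class II. The three best quark assignments of Ref.~\cite{ISW} are of classes II and IV.

\begin{table}[h]
\centering
\caption{Limiting distribution of one charge sector. The $\Gamma_k$ are independent of each other and of $(a,b,c)$.}\label{tab:classes}
\medskip
\begin{tabular}{cccccc}
\toprule
Class & Singlet charges & $\pi^3\times$ density of $(a,b,c)$ & $\hat m_3^2$ & $\hat m_2^2$ & $\hat m_1^2$\\
\midrule
I & $F_1>F_2>F_3$ & $2A^{-2}B^{-2}$ & $\Gamma_3/A$ & $\Gamma_2A/B$ & $\Gamma_1B$\\
II & $F_1>F_2=F_3$ & $6A^{-4}B_0^{-2}$ & $\Gamma_4/A$ & $\Gamma_2/B_0$ & $\Gamma_1B$\\
III & $F_1=F_2>F_3$ & $4A^{-1}A_0^{-1}B^{-3}$ & $\Gamma_3/A$ & $\Gamma_3A/B$ & $\Gamma_1A/A_0$\\
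IV & $F_1=F_2=F_3$ & $24A^{-5}B_0^{-3}$ & $\Gamma_5/A$ & $\Gamma_3/B_0$ & $\Gamma_1$\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Classes II and IV}
Here $k=2$ and $k=3$ rows of $G$, respectively, share the smallest charge. Apply the Gram--Schmidt procedure to the columns of this $k\times3$ block, starting from the third. This gives $\hat m_3^2=\Gamma_k$, $\hat m_2^2=\Gamma_{k-1}$, $(c,a)=\zeta/\hat m_3$ and $b=\zeta'/\hat m_2$, with independent standard Gaussians $\zeta,\zeta'$. The entries of the table follow from (G1). In class IV the last step of the procedure gives $\hat m_1^2=\Gamma_1$. In class II, $\ell$ depends only on the last two rows of $G$, so $\hat m_1^2=|\sum_jG_{1j}\ell_j|^2=\Gamma_1B$.

\paragraph{Classes I and III}
Here $p$ is the third row of $G$ divided by $G_{33}$, and $\hat m_3=|G_{33}|$. By (G1), $(c,a)$ has density $2/(\pi^2A^3)$ and $\hat m_3^2=\Gamma_3/A$. Eliminating the third entry from the other rows leaves $(G_{i1}-cG_{i3},\,G_{i2}-aG_{i3})$. At fixed $(c,a)$ the second entry has variance $A_0$. The first equals $c\bar a/A_0$ times the second, plus an independent Gaussian of variance $A/A_0$. The number of these rows that dominate is $k=1$ in class I and $k=2$ in class III. Projecting their first column on the second, we obtain
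\begin{equation}\label{bu}
\hat m_2^2=A_0x\,,\qquad b=\frac{c\bar a+\sqrt A\,u}{A_0}\,,\qquad 1+|u|^2=\frac{A_0B}{A}\,,
\end{equation}
with $x=\Gamma_k$ and $u=\zeta/\sqrt x$. Again (G1) gives the entries of the table. In class III the orthogonal part of the first column gives $\hat m_1^2=\Gamma_1A/A_0$. In class I, $\hat m_1^2=\Gamma_1B$ for the same reason as in class II.

\paragraph{A duality}
The map $(a,b,c)\to(-b,-a,ab-c)$ has unit Jacobian and exchanges $p$ and $\ell$, with their components reversed. Applied to both sectors, it acts as
\begin{equation}\label{duality}
A\leftrightarrow B\,,\quad A_0\leftrightarrow B_0\,,\quad \hat V_{us}\leftrightarrow\hat V_{cb}\,,\quad \hat V_{ub}\leftrightarrow\hat V_{td}\,,\quad z\leftrightarrow1-z\,.
\end{equation}
It preserves the density of class I. It turns that of class III into $4/(\pi^3A^3BB_0)$, which we call class III$^*$. In Sections~\ref{sec:joint} and~\ref{sec:triangle} we work with III$^*$. The results for III follow from Eq.~\eqref{duality}.

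\paragraph{Summary}
Once the powers of $\lambda$ are removed, every admissible model tends to one of four distributions without free parameters, specified by Table~\ref{tab:classes} and Eqs.~\eqref{Vhat} and~\eqref{zw}.

\section{The joint distribution of the ten observables}\label{sec:joint}
\subsection{Three flags}
A row $p$ and a column $\ell$ with $p\,\ell=0$, each defined up to a factor, form a \emph{flag}: a point on a line in the complex projective plane. The up and down sectors supply two flags. The doublet hierarchy supplies a third, $p_0=(1,0,0)$ and $\ell_0=(0,0,1)^T$. Let hats on $p$ and $\ell$ denote unit vectors, and let $(i,j,k)$ be a cyclic permutation of $(u,d,0)$. We use the invariants
\begin{equation}
M_{ij}=\hat p_i\hat\ell_j\,,\qquad S_i=1-|\hat\ell_j^\dagger\hat\ell_k|^2\,,\qquad \Delta=|\det(\hat\ell_u,\hat\ell_d,\hat\ell_0)|^2\,,
\end{equation}
with $M_{ij}$ defined for all $i\ne j$. In the sector $q=u,d$ we have $A=|M_{q0}|^{-2}$ and $B=|M_{0q}|^{-2}$. In the down sector $B_0/B=S_u$. Equations~\eqref{Vhat} and~\eqref{zw} become
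\begin{equation}\label{dictionary}
\begin{gathered}
\hat V_{us}=\frac{\sqrt\Delta}{|M_{0u}M_{0d}|}\,,\qquad
\hat V_{ub}=\frac{|M_{du}|}{|M_{d0}M_{0u}|}\,,\qquad
\hat V_{td}=\frac{|M_{ud}|}{|M_{u0}M_{0d}|}\,,\\
\frac{1-z}{z}=T\equiv\frac{M_{ud}M_{d0}M_{0u}}{M_{du}M_{0d}M_{u0}}\,.
\end{gathered}
\end{equation}
The combination $T$ is known in projective geometry as the triple ratio of the three flags~\cite{FG}. In this section $\alpha=\arg(-T)$ carries a sign.

In class I the flag is determined by the last two rows of $G$, so it is uniformly distributed, that is, invariant under $\mathrm U(3)$. This uses only the invariance of the prior under $G\to GU$. The class I distribution of the CKM parameters therefore holds for any independent, basis-invariant priors on invertible $Y_U$ and $Y_D$. In the other classes, Table~\ref{tab:classes} shows that the down flag has the following density relative to the uniform one:
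\begin{equation}\label{weights}
\text{II}:\ \frac{3|M_{d0}|^4}{S_u^2}\,,\qquad
\text{III}^*:\ \frac{2|M_{d0}|^2}{S_u}\,,\qquad
\text{IV}:\ \frac{12|M_{d0}|^6|M_{0d}|^2}{S_u^3}\,.
\end{equation}
These weights are bounded, because $B\le AB_0$. Since only $\mathrm U(3)$ invariants occur, the third flag may also be taken to be uniform.

\subsection{The generating function}
As independent observables we choose the six masses, $\hat V_{us}$, $\hat V_{ub}$, $\hat V_{td}$ and $\alpha$. The law of cosines then gives $\hat V_{cb}$. Their generating function is
\begin{equation}
Z_n=\av{e^{in\alpha}\,\hat V_{us}^{2t}\,\hat V_{ub}^{2s}\,\hat V_{td}^{2s'}\prod_{q=u,d}\ \prod_{l=1}^3(\hat m_l^q)^{2x_l^q}}\,,\qquad n=0,1,2,\dots
\end{equation}
By Table~\ref{tab:classes} and Eqs.~\eqref{dictionary} and~\eqref{weights}, in every class $Z_n$ is a product of moments $\av{\Gamma_l^x}=\Gamma(l+x)/\Gamma(l)$, a numerical factor, and one average over three independent uniform flags,
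\begin{equation}
I_n=\av{e^{in\alpha}\,\Delta^t\prod_iS_i^{r_i}\prod_{i\ne j}|M_{ij}|^{2s_{ij}}}\,.
\end{equation}
For example, in class I we have $Z_n=I_n\prod_{q,l}\Gamma(l+x_l^q)/\Gamma(l)$, with $r_i=0$ and
\begin{equation}
\begin{aligned}
s_{du}&=s\,,& s_{u0}&=x_3^u-x_2^u-s'\,,& s_{0u}&=x_2^u-x_1^u-s-t\,,\\
s_{ud}&=s'\,,& s_{d0}&=x_3^d-x_2^d-s\,,& s_{0d}&=x_2^d-x_1^d-s'-t\,.
\end{aligned}
\end{equation}

\paragraph{The master formula}
Introduce
\begin{equation}
\begin{aligned}
\mu_i&=2+t+s_{jk}+s_{kj}+r_i\,,& e_{ij}&=1+\tfrac n2+s_{ij}\,,\\
\nu_i&=2+t+s_{ji}+s_{ki}+r_j+r_k\,,\qquad& \kappa&=4+2t+\sum_{i\ne j}s_{ij}+\sum_ir_i\,,
\end{aligned}
\end{equation}
so that $\kappa=\mu_i+\nu_i+s_{ij}+s_{ik}$ for each $i$. \emph{Suppose that the exponents are real, that $s_{ij}>-\frac12$, $\mu_i>1$ and $\nu_i\ge0$, and that $I_0$ is finite. Then}
\begin{equation}\label{master}
I_n=\frac4\kappa\sum_{J=0}^\infty\frac{\Lambda_u(J)\,\Lambda_d(J)\,\Lambda_0(J)}{\mathcal N_J}\,,
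\end{equation}
\emph{where, with $(x)_m=\Gamma(x+m)/\Gamma(x)$,}
\begin{align}
\mathcal N_J&=\frac{\Gamma(\kappa+1)^2\,J!\,(J+n)!}{(2J+\kappa+n+1)\,\Gamma(J+\kappa+1)\,\Gamma(J+\kappa+n+1)}\,,\\
\Lambda_i(J)&=\frac{\Gamma(e_{ij})\Gamma(e_{ik})}{\Gamma(2+s_{ij}+s_{ik})}\sum_{m=0}^J\frac{(-J)_m(J+\kappa+n+1)_m}{m!\,(\kappa+1)_m}\notag\\
&\hspace{4cm}\times\frac{\Gamma(\mu_i+m)\,\Gamma(\mu_i+m+1+s_{ij}+s_{ik})}{\Gamma(\mu_i+m+e_{ij})\,\Gamma(\mu_i+m+e_{ik})}\,.\label{Lambda}
\end{align}
\emph{All terms of the series~\eqref{master} are non-negative.}

The finite sums are Wilson polynomials, whose appearance as transforms of Jacobi polynomials is known~\cite{Koornwinder85}. The derivation turns the average into the trace of a product of three commuting operators, an idea used for triple integrals over spheres in Ref.~\cite{CKOP}. It has three steps, in which we relabel $(u,d,0)$ as $(1,2,3)$.

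\paragraph{The three lines}
Represent the $\ell_i$ by the columns of a standard Gaussian matrix. Their Gram matrix $\mathcal G$ has density $e^{-\operatorname{tr}\mathcal G}/(2\pi^3)$ on positive matrices. Write $(\mathcal G^{-1})_{ij}=\sqrt{\tau_i\tau_j}\,C_{ij}$ with $C_{ii}=1$, and set
\begin{equation}
C_i=C_{kj}\,,\qquad y_i=1-|C_i|^2\,,\qquad D=\det C=y_1y_2-|C_3-\bar C_1\bar C_2|^2\,.
\end{equation}
Then $\mathcal G_{ii}=y_i/(D\tau_i)$. Taking minors of $\mathcal G$ gives
\begin{equation}\label{SD}
S_i=\frac D{y_jy_k}\,,\qquad \Delta=\frac{D^2}{y_1y_2y_3}\,.
\end{equation}
Matrix inversion has Jacobian $(D\tau_1\tau_2\tau_3)^{-6}$, and the change to $(\tau_i,C_i)$ contributes $(\tau_1\tau_2\tau_3)^2$. Each $\tau_i$ integral is $\int d\tau\,\tau^{-4}e^{-y_i/(D\tau)}=2(D/y_i)^3$. Hence $(C_1,C_2,C_3)$ has the density
\begin{equation}\label{Cdensity}
\frac4{\pi^3}\,\frac{D^3}{(y_1y_2y_3)^3}
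\end{equation}
on the region $C>0$.

\paragraph{The three points}
At fixed lines, the $\hat p_i$ are independent, and each is uniform in the plane $p\,\ell_i=0$. Replace $\hat p_i$ by a standard Gaussian vector in that plane, and compensate by dividing by the moment $\Gamma(2+s_{ij}+s_{ik})$ of its norm. Then $\zeta=M_{ij}/\sqrt{S_k}$ and $\zeta'=M_{ik}/\sqrt{S_j}$ are standard Gaussians with $\langle\zeta\bar\zeta'\rangle=-C_i$. Expanding the cross term in their joint density and integrating term by term, we obtain
\begin{equation}\label{vertex}
\av{|\zeta|^{2s_{ij}}|\zeta'|^{2s_{ik}}e^{in\arg(\zeta/\zeta')}}
=(-C_i)^n\,y_i^{1+s_{ij}+s_{ik}}\sum_{m=0}^\infty\frac{\Gamma(e_{ij}+m)\Gamma(e_{ik}+m)}{m!\,(m+n)!}\,|C_i|^{2m}\,.
\end{equation}
The three signs cancel the one in $\alpha=\arg(-T)$. Together with Eqs.~\eqref{SD} and~\eqref{Cdensity}, this gives
\begin{gather}
I_n=\frac4{\pi^3}\int_{C>0}D^{\kappa-1}\prod_iC_i^n\,f_i(|C_i|^2)\,d^2C_i\,,\label{Iint}\\
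f_i(x)=\frac{\Gamma(e_{ij})\Gamma(e_{ik})}{n!\,\Gamma(2+s_{ij}+s_{ik})}\,(1-x)^{-\nu_i}\,{}_2F_1(e_{ij},e_{ik};n+1;x)\,.
\end{gather}
The integral converges absolutely, since the modulus of~\eqref{vertex} is at most its value at $n=0$.

\paragraph{The remaining integral}
The Jacobi polynomials $P_J(x)={}_2F_1(-J,J+\kappa+n+1;\kappa+1;1-x)$ are orthogonal on $[0,1]$ with weight $x^n(1-x)^\kappa$ and squared norm $\mathcal N_J$. For real $\kappa>0$, which our hypotheses ensure, the disk polynomials $\Pi_J(C)=C^nP_J(|C|^2)$ obey the product formula~\cite{Koornwinder72,RV}
\begin{equation}\label{product}
\frac\kappa\pi\int_{|\zeta|<1}d^2\zeta\,(1-|\zeta|^2)^{\kappa-1}\,
\Pi_J\Big(CC'+\zeta\sqrt{(1-|C|^2)(1-|C'|^2)}\Big)=\Pi_J(C)\,\Pi_J(C')\,.
\end{equation}
Suppose first that the $f_i$ are polynomials. Substitute $C_3=\bar C_1\bar C_2+\zeta\sqrt{y_1y_2}$, so that $D=y_1y_2(1-|\zeta|^2)$ and $d^2C_3=y_1y_2\,d^2\zeta$. Expand $C_3^nf_3$ in the $\Pi_J$ and apply Eq.~\eqref{product}. The integrals over $C_1$ and $C_2$ factorize, and we arrive at Eq.~\eqref{master} with
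\begin{equation}\label{Lint}
\Lambda_i(J)=\int_0^1dx\,x^n(1-x)^\kappa f_i(x)P_J(x)\,.
\end{equation}
The actual $f_i$ have non-negative Taylor coefficients, because $\nu_i\ge0$. Each monomial contributes a non-negative amount to Eq.~\eqref{Lint}, as Rodrigues' formula and $J$ integrations by parts show. We can therefore truncate the Taylor series and remove the truncation, by dominated convergence in Eq.~\eqref{Iint} and monotone convergence in Eq.~\eqref{master}. Finally, expand $P_J$ in powers of $1-x$ and use Gauss's summation theorem in the form
\begin{equation}
\int_0^1dx\,x^n(1-x)^{g-1}\,{}_2F_1(e,e';n+1;x)=\frac{n!\,\Gamma(g)\,\Gamma(g+n+1-e-e')}{\Gamma(g+n+1-e)\,\Gamma(g+n+1-e')}\,,
\end{equation}
with $g=\mu_i+m+1+s_{ij}+s_{ik}$. This turns Eq.~\eqref{Lint} into Eq.~\eqref{Lambda} and completes the derivation.

\paragraph{The formula determines the distribution}
The variables $|M_{ij}|^2$ and $S_i$ have beta distributions, and $\Delta$ is a product of two independent beta variables. All have finite moments of order greater than $-1$. By H\"older's inequality, $Z_n$ is finite and analytic near the origin of its nine exponents. Near that point the conditions on $s_{ij}$ and $\mu_i$ hold in every class. All the $\nu_i$ are positive as well, except that $\nu_d=-x_1^d$ in class II and $\nu_d=0$ in class IV. Equation~\eqref{master} thus gives $Z_n$ on a nonempty open set of exponents, for every $n$. By uniqueness of the Laplace and Fourier transforms, it determines the joint distribution.

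\paragraph{Two checks}
In the following cases Saalsch\"utz's theorem sums Eq.~\eqref{Lambda}. With all exponents zero, the series is $3\sum_J(2J+5)/(J+1)_4=1$, as it must be. With $n=1$, all $s_{ij}=\frac12$ and $t=r_i=0$, it is
\begin{equation}
\frac5{24}\sum_{J=0}^\infty\frac{(2J+9)(J+1)(J+8)}{(J+2)_6}=\frac1{96}\,.
\end{equation}
Here the averaged quantity is a polynomial. Evaluating it directly with $\langle\hat p_a^*\hat p_b\hat\ell_c\hat\ell_d^*\rangle=\frac18\delta_{ab}\delta_{cd}-\frac1{24}\delta_{ad}\delta_{bc}$ gives $-(3-9+1-\frac13)/512=1/96$.

\paragraph{Summary}
The quark observables are invariants of three random flags, up to independent gamma variables in the masses. In all four classes their joint distribution is encoded in the single series~\eqref{master}.

\section{The unitarity triangle}\label{sec:triangle}
The series~\eqref{master} determines the distribution of $z$, but it does not display its shape. We now derive a second representation that does.

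\subsection{The distribution of the apex}
Take three independent centered complex Gaussian points $\zeta_\alpha,\zeta_\beta,\zeta_\gamma$, with variances $\sigma_\alpha,\sigma_\beta,\sigma_\gamma$. By (G2), the shape $z=(\zeta_\alpha-\zeta_\gamma)/(\zeta_\beta-\zeta_\gamma)$ of this \emph{Gaussian triangle} has density
\begin{equation}\label{kernel}
\mathcal K_\sigma(z)=\frac1\pi\,\frac{E}{(\sigma_\alpha+\sigma_\beta R_b^2+\sigma_\gamma R_t^2)^2}\,,\qquad
E=\sigma_\alpha\sigma_\beta+\sigma_\beta\sigma_\gamma+\sigma_\gamma\sigma_\alpha\,.
\end{equation}
Equal variances give Kendall's uniform distribution of shapes, for which a triangle is obtuse with probability $3/4$~\cite{Kendall,ES}.

\paragraph{The mixture formula}
\emph{For every admissible charge assignment the unitarity triangle is a mixture of Gaussian triangles. Its apex has density}
\begin{equation}\label{mixture}
\mathcal P(z)=\av{\mathcal K_\sigma(z)}\,,
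\end{equation}
\emph{averaged over positive random variances that are constructed as follows.} Associate to each class three integers,
\begin{equation}\label{jkh}
(j,k,h)=(2,2,1),\ (4,0,1),\ (3,1,1),\ (5,0,2)\qquad\text{for I, II, III$^*$, IV}\,.
\end{equation}
Draw $K_d=\Gamma_k/\Gamma_{j-1}$ and, independently, $\xi\in(0,1)$ with density $(h+1)(h+2)\xi^h(1-\xi)$. Then draw $y,t_1,t_2>0$ with density
\begin{equation}\label{mixing}
\frac{t_1(2\xi+L't_1)}{(1+\xi y)t_1+\xi t_2}\,e^{-(1+y)t_1-Lt_2}\,,\qquad
\begin{aligned}L&=1+(1-\xi)K_d\,,\\ L'&=(1-\xi)\,[1+(1+\xi y)K_d]\,.\end{aligned}
\end{equation}
With $\Xi=yt_2[(1+\xi y)t_1+\xi t_2]$, the variances are
\begin{equation}\label{variances}
\sigma_\alpha=\frac{t_2}\Xi\,,\qquad \sigma_\beta=\frac{\xi yt_2}\Xi+\frac1{\Gamma_h}\,,\qquad \sigma_\gamma=\frac{yt_1}\Xi\,.
\end{equation}
Class III follows from III$^*$ by exchanging $\sigma_\beta$ and $\sigma_\gamma$.

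Equation~\eqref{zw} shows that the unitarity triangle is similar to the one with vertices $b_u$, $b_d$ and $w$. These points are neither Gaussian nor independent. The derivation of Eq.~\eqref{mixture} deals with this in three steps.

\paragraph{Conditional Gaussians}
In one sector let $v=(c,a)$ and $e=(b,1)/\sqrt{B_0}$. The component of $v$ orthogonal to $e$ is $v_\perp=(c-ab)/\sqrt{B_0}$, and $B=B_0(1+|v_\perp|^2)$. With the integers~\eqref{jkh}, all four densities are therefore proportional to
\begin{equation}
(1+|v|^2)^{-j}\,(1+|v_\perp|^2)^{-k}\,B_0^{-h-1}\,.
\end{equation}
Exponentiate the first two factors with Schwinger parameters $s$ and $t$, omitting $t$ if $k=0$. At fixed parameters $v$ is Gaussian, with variance $1/s$ along $e$ and $1/(s+t)$ across it. The parameters have weight $s^{j-2}t^{k-1}e^{-s-t}/(s+t)$. In terms of $r=s+t$ and $K=t/s$ this means
\begin{equation}\label{vrep}
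v=\frac{\zeta+\sqrt K\,\zeta'e}{\sqrt r}\,,\qquad r=\Gamma_{h+1}\,,\qquad K=\frac{\Gamma_k}{\Gamma_{j-1}}\,,\qquad b=\frac{\zeta''}{\sqrt{\Gamma_h}}\,,
\end{equation}
where we used $j+k-2=h+1$. The standard Gaussians $\zeta\in\mathbb C^2$ and $\zeta',\zeta''\in\mathbb C$ and the gamma variables are all independent. For $h=1$ the direction $e$ is uniform in $\mathbb C^2$.

Set $\xi=r_d/(r_u+r_d)$, which has the density stated above. At fixed $r$, $K$ and $e$ in both sectors, $v_u-v_d$ is Gaussian with covariance proportional to
\begin{equation}\label{cov}
\mathbf 1+\xi K_u\,e_u^\dagger e_u+(1-\xi)K_d\,e_d^\dagger e_d\,,
\end{equation}
and $w$ is the ratio of its components.

\paragraph{A change of frame}
Equation~\eqref{zw} is a cross ratio of four directions in $\mathbb C^2$,
\begin{equation}\label{cross}
z=\frac{(w-b_u)(b_d-b_0)}{(b_d-b_u)(w-b_0)}\,,\qquad b_0=\infty\,,
\end{equation}
and is invariant under unitary transformations. Apply one, depending only on $b_d$, that exchanges the directions $b_d$ and $\infty$. The vectors $\zeta$ remain standard Gaussians and $e_u$ remains uniform, all independent of the original $b_d$. In the new frame $e_d=(1,0)$, while $b_0$ becomes a variable $\omega=\zeta''/\sqrt{\Gamma_h}$ independent of everything else. Writing $b$ and $w$ for the new values of $b_u$ and $w$, we have
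\begin{equation}\label{znew}
z=\frac{b-w}{\omega-w}\,.
\end{equation}

\paragraph{Positivity}
The variable $K_u$ has density $2K_u/(1+K_u)^3$. Hence $y=K_u/(1+|b|^2)$ and $b$ have joint density $2y/(\pi\Omega^3)$, where $\Omega=1+y+y|b|^2$. The determinant of the matrix~\eqref{cov} is
\begin{equation}
L(1+\xi y)+\xi y|b|^2=\xi\,\Omega+L'\,.
\end{equation}
Both $\xi$ and $L'$ are positive and independent of $b$, and this is what makes the mixture positive. By (G2), the density of $(y,b,w)$ at fixed $\xi$ and $K_d$ is
\begin{equation}
\frac{2y}{\pi^2}\,\frac{\xi\,\Omega^{-2}+L'\,\Omega^{-3}}{(L+|w|^2+\xi y|w-b|^2)^2}
=\frac y{\pi^2}\int_0^\infty dt_1dt_2\;t_1t_2\,(2\xi+L't_1)\,e^{-(1+y)t_1-Lt_2-\mathcal Q}\,,
\end{equation}
where $\mathcal Q=yt_1|b|^2+t_2|w|^2+\xi yt_2|w-b|^2$. The form $\mathcal Q$ has determinant $\Xi$, so integration over $b$ and $w$ gives Eq.~\eqref{mixing}. At fixed $(y,t_1,t_2)$ the pair $(b,w)$ is Gaussian. Inverting $\mathcal Q$ shows that we may write
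\begin{equation}
b=\zeta_\alpha+\zeta_0\,,\qquad w=\zeta_\gamma+\zeta_0\,,
\end{equation}
with independent Gaussians $\zeta_\alpha,\zeta_\gamma,\zeta_0$ of variances $t_2/\Xi$, $yt_1/\Xi$ and $\xi yt_2/\Xi$. Put $\zeta_\beta=\omega-\zeta_0$. At fixed $\Gamma_h$, Eq.~\eqref{znew} is then the shape of a Gaussian triangle with the variances~\eqref{variances}. This proves Eq.~\eqref{mixture}.

\paragraph{A simpler form for class II}
In class II, $K_d=0$ and $e_d$ is uniform. We can exchange $b_u$ and $\infty$ instead, so that the covariance~\eqref{cov} becomes $\diag(1+\xi K_u,1)$. Equation~\eqref{cross} gives
\begin{equation}\label{classII}
z=\frac{\omega_1-\omega_2}{w-\omega_2}\,,\qquad w=\sqrt{1+\xi K_u}\;\omega_3\,,
\end{equation}
where the $\omega_i$ are independent with density $1/[\pi(1+|\omega|^2)^2]$. The symmetry $\omega_1\leftrightarrow\omega_2$ exchanges $\alpha$ with $\gamma$, and $R_t$ with $1/R_t$. Thus $\alpha$ and $\gamma$ have the same distribution, and the median of $|V_{td}/(V_{us}V_{cb})|$ is exactly one.

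\subsection{Charge-independent predictions}\label{sec:bounds}
Let $\theta\in(0,\pi)$ be any of the interior angles $\alpha$, $\beta$ and $\gamma=|\delta|$, with $\delta\in(-\pi,\pi]$. \emph{The following statements hold for every admissible charge assignment.}
\begin{enumerate}
\item \emph{The density of $\theta$ is strictly decreasing.}
\item \emph{For $0<\varepsilon<\pi/2$, one has $\Prob(|\theta-\pi/2|<\varepsilon)<2\varepsilon/\pi$.}
\item \emph{The unitarity triangle is obtuse with probability greater than $3/4$.}
\item \emph{For any measurable region $\mathcal R$ of the upper half plane with finite hyperbolic area $|\mathcal R|$,}
\begin{equation}\label{area}
\Prob\big(\rho+i|\eta|\in\mathcal R\big)\le\frac{|\mathcal R|}{|\mathcal R|+2\pi}\,,\qquad
|\mathcal R|=\int_{\mathcal R}\frac{d\rho\,d\eta}{\eta^2}=\int_{\mathcal R}\frac{d\alpha\,d\beta}{\sin\alpha\sin\beta\sin\gamma}\,.
\end{equation}
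\end{enumerate}
By Eq.~\eqref{mixture}, it suffices to examine a Gaussian triangle and then average.

\paragraph{The angles}
The two sides that meet at the vertex $\theta$ are Gaussian vectors with correlation coefficient $\varrho_\theta=\sigma_\theta/\sqrt{\sigma_\theta^2+E}\in(0,1)$. By (G2), the density of $\theta$ is
\begin{equation}
\frac2\pi\int_0^\infty\frac{(1-\varrho_\theta^2)\,x\,dx}{(1+x^2-2\varrho_\theta x\cos\theta)^2}\,.
\end{equation}
This function of $\cos\theta$ is strictly increasing, which proves statement 1. It is also strictly convex. The density of $|\theta-\pi/2|$ is therefore strictly increasing on $(0,\pi/2)$, which proves statement 2.

\paragraph{Obtuse triangles}
Write Eq.~\eqref{kernel} as
\begin{equation}\label{poisson}
\mathcal K_\sigma(z)=\frac{\eta_0^2}{\pi(\eta_0^2+|z-\rho_0|^2)^2}\,,\qquad
\rho_0+i\eta_0=\frac{\sigma_\gamma+i\sqrt E}{\sigma_\beta+\sigma_\gamma}\,.
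\end{equation}
Integration over $\rho<0$ gives $\Prob(\gamma>\pi/2)=(1-\varrho_\gamma)/2$, and the other vertices behave alike. Define $\Theta_\theta\in(0,\pi/2)$ by $\cos\Theta_\theta=\varrho_\theta$, so that $\cot\Theta_\theta=\sigma_\theta/\sqrt E$. The pairwise products of these cotangents add up to one, so the three $\Theta_\theta$ add up to $\pi$. By concavity of the cosine,
\begin{equation}
\Prob(\text{obtuse})=\frac32-\frac12\sum_\theta\cos\Theta_\theta\ge\frac34\,.
\end{equation}
Equality requires equal variances. These occur with probability zero in Eq.~\eqref{variances}, which proves statement 3.

\paragraph{The area bound}
Let $d$ be the hyperbolic distance between $\rho+i|\eta|$ and $\rho_0+i\eta_0$. By Eq.~\eqref{poisson}, the first point has density $1/(2\pi\cosh^2d)$ with respect to hyperbolic area. Among regions of given area, a disk centered at $\rho_0+i\eta_0$ therefore has the largest probability. A disk of radius $d$ has area $2\pi(\cosh d-1)$ and probability $1-1/\cosh d$. This proves statement 4.

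\paragraph{Summary}
The unitarity triangle is a Gaussian triangle with random variances. Although every Yukawa coefficient has a uniform phase, the CKM phase is not uniform and favors $\delta=0$. A mild preference of this kind was seen numerically for the leptonic phase in some FN models~\cite{AFMM}.

\section{Typical values and the data}\label{sec:values}
\subsection{Logarithmic averages}
The up flag is uniform, so $\langle\ln|\hat p_un|^2\rangle$ is the same for every unit column $n$. Hence $\langle\ln|p_un|^2\rangle=\ln|n|^2$ for any fixed $n$, and likewise for $\ell_u$. Since $a_u-a_d=p_u(0,1,-a_d)^T$ and $b_d-b_u=(b_d,1,0)\ell_u$, Eq.~\eqref{Vhat} gives
\begin{equation}
\begin{aligned}
\langle\ln\hat V_{us}^2\rangle&=\av{\ln B_0}\,,\qquad&\langle\ln\hat V_{cb}^2\rangle&=\av{\ln A_0}\,,\\
\langle\ln\hat V_{ub}^2\rangle&=\av{\ln A}\,,&\langle\ln\hat V_{td}^2\rangle&=\av{\ln B}\,,
\end{aligned}
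\end{equation}
with the right-hand sides evaluated in the down sector. All but one of these averages follow from (G1), applied to $v$, $a$, $b$, $v_\perp$ or the variable $u$ of Eq.~\eqref{bu}.

The exception is $\av{\ln B_0}$ in class III. There $x=1/B=(A_0/A)(1+|u|^2)^{-1}$ is a product of two independent variables of density $2x$ on $(0,1)$, so it has density $-4x\ln x$. The vector $(b,ab-c)$ is isotropic, by Eq.~\eqref{vrep} for class III$^*$. At fixed $x$ the ratio $B_0/B$ is thus uniform on $(x,1)$, and
\begin{equation}
\av{\ln\frac{B_0}B}=-1+4\int_0^1\frac{x^2\ln^2x}{1-x}\,dx=8\zeta(3)-10\,.
\end{equation}
The results are collected in Table~\ref{tab:means}.

\begin{table}[h]
\centering
\caption{Exact logarithmic averages of the mixing parameters.}\label{tab:means}
\medskip
\begin{tabular}{ccccccc}
\toprule
Class & $\langle\ln\hat V_{us}^2\rangle$ & $\langle\ln\hat V_{cb}^2\rangle$ & $\langle\ln\hat V_{ub}^2\rangle$ & $\langle\ln\hat V_{td}^2\rangle$ & $\langle\ln R_b^2\rangle$ & $\langle\ln R_t^2\rangle$\\
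\midrule
I & $1$ & $1$ & $3/2$ & $3/2$ & $-1/2$ & $-1/2$\\
II & $1$ & $1/2$ & $5/6$ & $3/2$ & $-2/3$ & $0$\\
III & $8\zeta(3)-9$ & $1$ & $3/2$ & $1$ & $19/2-8\zeta(3)$ & $9-8\zeta(3)$\\
IV & $1/2$ & $1/3$ & $7/12$ & $5/6$ & $-1/4$ & $0$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Widths}
\paragraph{Class I}
By Eq.~\eqref{dictionary}, $\ln|V_{td}/V_{ub}|^2$ is the sum of three terms $\ln|M_{ij}/M_{ji}|^2$. They are pairwise independent, as one sees by fixing the flag shared by two of them. Each is distributed as $\ln(B/A)=\ln(1+|u|^2)-\ln A_0$, a difference of two independent unit exponentials. Each therefore has mean $0$ and variance $2$, and
\begin{equation}\label{widthI}
\av{\ln\left|\frac{V_{td}}{V_{ub}}\right|}=0\,,\qquad \Var\ln\left|\frac{V_{td}}{V_{ub}}\right|=\frac32\,.
\end{equation}

\paragraph{Class II}
Let $\chi(x,x')=|x-x'|^2/[(1+|x|^2)(1+|x'|^2)]$. For any fixed $x$, the variable $\chi(x,\omega_i)$ is uniform on $(0,1)$. Equation~\eqref{classII} gives
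\begin{equation}
R_b^2=\frac{\chi(\omega_1,\omega_2)\,\chi(w,\infty)}{\chi(w,\omega_2)\,\chi(\omega_1,\infty)}\,.
\end{equation}
The four factors are pairwise independent, and three of them are uniform. With $K=\xi K_u$, the remaining factor $\chi=\chi(w,\infty)$ has density
\begin{equation}
\av{\frac{1+K}{(1+K\chi)^2}}=24\int_{\operatorname{Re}s=1/2}\frac{ds}{2\pi i}\,\frac{\pi^2}{\sin^2\pi s}\,\frac{(1-s)^2\,\chi^{-s}}{(2-s)(3-s)(4-s)}\,.
\end{equation}
Here we used the Mellin transform $\Gamma(s)\Gamma(2-s)$ of $(1+x)^{-2}$ and the moments $\av{K^{-s}}=6\,\Gamma(1+s)\Gamma(2-s)/[(2-s)(3-s)]$. Integration against $(-\ln\chi)^m$ replaces $\chi^{-s}$ by $m!/(1-s)^{m+1}$. We then use partial fractions and the residue sum
\begin{equation}
\int_{\operatorname{Re}s=1/2}\frac{ds}{2\pi i}\,\frac{\pi^2}{\sin^2\pi s}\,\frac1{k-s}=\sum_{l\ge k}\frac1{l^2}\,,\qquad k=1,2,\dots
\end{equation}
For $m=0,1,2$ this gives $1$, $5/3$ and $44/9$. Therefore $\langle\ln R_b^2\rangle=1-5/3$, in agreement with Table~\ref{tab:means}, and $\Var\ln R_b^2=3+19/9$. For the charges of Ref.~\cite{FRS}, the estimate of $V_{ub}$ in Eq.~\eqref{estimate} becomes
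\begin{equation}\label{widthII}
\av{\ln\left|\frac{V_{ub}}{V_{us}V_{cb}}\right|}=-\frac13\,,\qquad \Var\ln\left|\frac{V_{ub}}{V_{us}V_{cb}}\right|=\frac{23}{18}\,.
\end{equation}

\subsection{The data}
The central values quoted in Ref.~\cite{FRS} are $\sin\theta_{12}=0.22501$, $\sin\theta_{23}=0.04183$, $\sin\theta_{13}=0.003732$ and $\delta=1.147$. At leading order they give $R_b\approx0.40$ and $R_t\approx0.91$. The measured $\ln R_b$ lies $0.5$ standard deviations below the class II average~\eqref{widthII}. The measured $\ln(R_t/R_b)$ lies $0.7$ standard deviations above the class I average~\eqref{widthI}. The departure of the data from Eq.~\eqref{estimate} thus has the size that these models predict.

The measured angles are close to $(\alpha,\beta,\gamma)=(\pi/2,\pi/8,3\pi/8)$, and textures that predict values near these have been proposed~\cite{AFHM}. Section~\ref{sec:bounds} limits the chance of such a coincidence in every admissible FN model. The probability that $\alpha$ lies within $1^\circ$ of a right angle is below $1/90$. If $\beta$ must also lie within $1^\circ$ of $\pi/8$, the region has $|\mathcal R|<3.7\times10^{-3}$, and Eq.~\eqref{area} gives a probability below $6\times10^{-4}$. These are probabilities of fixed windows. They are not significance levels, because the special values were chosen after the data were known.

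\paragraph{Summary}
The relations~\eqref{estimate} have calculable offsets and widths, and the observed sides of the triangle are typical of the two classes examined. The probability of any proposed special shape is bounded independently of the charges.

\section{Conclusions}
With Gaussian coefficients, the statistical predictions of the FN mechanism for quarks can be obtained exactly at leading order in $\lambda$. The admissible charges fall into four classes. In each of them the joint distribution of masses and CKM parameters is determined by the series~\eqref{master}, and the unitarity triangle follows the mixture~\eqref{mixture}. In all classes the triangle is obtuse more than three times out of four, the densities of its angles decrease, and the probability of any region obeys the bound~\eqref{area}.

These results have definite limits. Corrections are $O(\lambda^2)$ at fixed coefficients, but this estimate is not uniform in the coefficients, so the far tails can differ at finite $\lambda$. Singlet ratios that are neither small nor equal to one are not covered. Only the CKM distribution of class I has been shown to be independent of the choice among basis-invariant priors. Finally, the distributions are broad, and they do not turn an abelian flavor symmetry into a precision theory. They give an exact reference against which models with sharper predictions can be compared.

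\end{document}
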